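\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Wdr}{\mathbb{W}_{\rm dr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\indep}{\perp\!\!\!\perp}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Doubly Robust Identification in Panels\\ Without a Sufficient Statistic}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Arkhangelsky and Imbens (2022) identify an average treatment effect in a short panel when either a two-way outcome model or an assignment model is correct. Their theorem needs a sufficient statistic for the unobserved confounder, and it excludes dynamic effects. I remove both restrictions. For an arbitrary assignment model, doubly robust identification is equivalent to the feasibility of a linear program. When the program is infeasible, no function of the data is guaranteed to recover even the sign of the effect. I prove that it is feasible, in a long enough panel, for Markov logit assignment of every order, with unit-specific transition odds, bounded time effects, and any finite number of lagged effects. Such models generically have no sufficient statistic with overlap. Lagged effects can be left unrestricted if the process is of first order or the fixed effect is scalar. With a scalar fixed effect, the time effects need be neither known nor identified.
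\end{abstract}

\noindent\textbf{Keywords}: fixed effects, double robustness, functional differencing, state dependence, dynamic treatment effects.

\section{Introduction}

Repeated observations on the same units offer two ways of dealing with a permanent unobserved confounder. Let $Y_t$ be a unit's outcome in period $t$, let $W=(W_1,\dots,W_T)$ be its binary treatment path, and let $U$ be the confounder. One can assume that untreated outcomes are additive in a unit effect and a period effect. Or one can model the distribution of $W$ given $U$. Arkhangelsky and Imbens (2022), henceforth AI, show in their Theorem 1 that a single weighted comparison can be valid under either assumption. Their assignment model is
\begin{equation}\label{eq:suff}
W\indep U\mid S(W),
\end{equation}
where $S$ is a known statistic that pools at least two treatment paths.

Condition (\ref{eq:suff}) is fragile. It holds in a logit model with time effects and no state dependence. It also holds in a Markov model with state dependence and no time effects. Once both features are present, it generically fails for every statistic that pools two paths, and the theorem has nothing to say. AI also assume that past treatments do not affect current outcomes, and they regard a doubly robust strategy as out of reach when they do.

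The first contribution of this paper is an exact version of their theorem. It covers any assignment model and any length of carryover. Theorem \ref{th:main} characterizes the weighted average effects that are identified when at least one of the two models holds. If there are none, the same data can be generated with all effects positive and with all effects negative.

The second contribution is to show that the favorable case extends far beyond (\ref{eq:suff}). In Theorem \ref{th:markov}, each unit follows its own Markov chain of order $p$, and the log odds are shifted by common time effects. Doubly robust weights then exist for every $p$ and every finite carryover, once $T$ exceeds an explicit bound. The difficulty is one of signs. Functions of $W$ that are mean independent of $U$ can be found by counting dimensions. To produce an average of heterogeneous effects, they must also be nonnegative on treated observations, and I give a model in which this is impossible for every $T$.

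The third contribution concerns the case of a scalar fixed effect. With static effects, the ordinary effect on the treated is identified for every history that contains two suitable untreated periods (Proposition \ref{pr:att}). With arbitrary dynamic effects, valid weights can be computed from the distribution of $W$ without identifying any parameter of the assignment model (Theorem \ref{th:unknown}). Section \ref{sec:disc} lists the cases that remain open.

\section{Literature}

The closest extension of AI is Arkhangelsky, Imbens, Lei and Luo (2024). They reweight the two-way regression by a generalized propensity score, and they also discuss dynamic effects. The score must be known or consistently estimable. In the models below it depends on $U$, which cannot be estimated with fixed $T$. Sun, Xie and Zhang (2025) and Huber (2026) obtain double robustness across other pairs of identifying assumptions. In Sant'Anna and Zhao (2020) the term refers to two ways of adjusting for covariates under one parallel trends assumption.

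My balancing condition is the functional differencing condition of Bonhomme (2012), applied to the treatment and not to the outcome. For dynamic logit models, functions satisfying it have been constructed by Kitazawa (2022), Honor\'e and Weidner (2025) and Dano (2023). Dobronyi, Gu, Kim and Russell (2025) and Dano, Honor\'e and Weidner (2025) establish their existence by dimension counts. Davezies, D'Haultf\oe uille and Mugnier (2023) use linear dependence among paths with a single success. I borrow these devices, and the function in Section \ref{sec:example} is taken directly from Honor\'e and Weidner. The moment functions in that literature serve to estimate the parameters of the binary choice model, so their signs play no role. The existence of such functions with the signs required for a causal interpretation is what is new here.

Three other ideas have precedents. The converse in Theorem \ref{th:main} uses the classical alternative of Stiemke (1915). Lemma \ref{lem:run} is a relative of Poincar\'e's observation that a polynomial without nonnegative roots has a multiple with nonnegative coefficients. Theorem \ref{th:unknown} uses early treatments as proxies for $U$, in the spirit of Miao, Geng and Tchetgen Tchetgen (2018), but it needs no completeness assumption.

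\section{Setup}

The number of periods $T$ is fixed, and I omit the unit index. The path $W$ has distribution $\pi$ with support $\mathcal W\subseteq\{0,1\}^T$, and some units are treated. Potential outcomes $Y_t(w)$ are integrable and are indexed by paths. The observed outcome is $Y_t=Y_t(W)$, and $Y_t(\zero)$ is the outcome without any treatment.

\begin{assumption}\label{as:lag}{\sc (Carryover)}
For a known $L\in\{0,1,\dots,\infty\}$, $Y_t(w)$ depends on $w$ only through $\{w_s:\max(1,t-L)\le s\le t\}$.
\end{assumption}

AI assume $L=0$. The case $L=\infty$ only excludes anticipation. Call the cell $(w,t)$ \emph{exposed}, and write $e_t(w)=1$, if one of the coordinates listed in Assumption \ref{as:lag} equals one. Otherwise set $e_t(w)=0$. The average effect in a cell is
\[
\tau_t(w)=\E[Y_t(w)-Y_t(\zero)\mid W=w].
\]
It is zero in unexposed cells. I place no other restriction on the effects.

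\begin{assumption}\label{as:unc}{\sc (Latent Unconfoundedness)}
$W\indep\{Y_t(w)\}_{t,w}\mid U$.
\end{assumption}

These two assumptions are maintained throughout. Only one of the next two is required to hold.

\begin{assumption}\label{as:out}{\sc (Outcome Model)}
$\E[Y_t(\zero)\mid U]=\mu(U)+\lambda_t$ for all $t$.
\end{assumption}

\begin{assumption}\label{as:des}{\sc (Assignment Model)}
The conditional distribution $\pr(W=\cdot\mid U)$ belongs almost surely to a given set $\Q$ of distributions on $\{0,1\}^T$.
\end{assumption}

The set $\Q$ is arbitrary, and the distribution of $U$ is unrestricted. The set may depend on $\pi$, as it does when its parameters are identified from the distribution of treatments. If $\pi\notin\conv\Q$, the treatments alone refute Assumption \ref{as:des} (Lemma \ref{lem:face}), and only the outcome model is left. Until Section \ref{sec:unknown} I therefore take $\pi\in\conv\Q$.

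\section{Identification Without Sufficiency: An Example}\label{sec:example}

Let $T=4$. Leave the distribution of $W_1$ given $U$ unrestricted, and for $t\ge2$ let
\begin{equation}\label{eq:ar1}
\pr(W_t=1\mid W_1,\dots,W_{t-1},U)=
\begin{cases}a_tz/(1+a_tz)&\text{if }W_{t-1}=0,\\ b_tz/(1+b_tz)&\text{if }W_{t-1}=1.\end{cases}
\end{equation}
Here $z=z(U)>0$ is the exponentiated fixed effect, and $a_t,b_t>0$ are common to all units. This is the dynamic logit model with time effects. Write $A_t=1+a_tz$ and $B_t=1+b_tz$.

Table \ref{tab:m} defines a function $m(W)$. On paths with $W_1=0$ it is the function $m^{(0)}$ of Honor\'e and Weidner (2025).

\begin{table}[h]
\centering
\caption{The function $m$, which is zero if $W_1=1$ and on unlisted paths}\label{tab:m}
\begin{tabular}{ccc}
\hline
$(W_2,W_3,W_4)$ & probability given $W_1=0$ and $U$ & $m$\\
\hline
$(1,0,0)$ & $a_2z/(A_2B_3A_4)$ & $a_4/a_2$\\
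$(1,0,1)$ & $a_2a_4z^2/(A_2B_3A_4)$ & $b_3/a_2$\\
$(0,1,\cdot)$ & $a_3z/(A_2A_3)$ & $-1$\\
$(0,0,1)$ & $a_4z/(A_2A_3A_4)$ & $a_3/a_4-1$\\
\hline
\end{tabular}
\end{table}

The first two rows contribute $a_4z/(A_2A_4)$ to the conditional mean of $m$. The last two contribute its negative, so $\E[m\mid U]=0$. Now consider
\begin{equation}\label{eq:example}
\frac{\E[m(W)(Y_2-Y_1)]}{\E[m(W)W_2]}.
\end{equation}
Under the assignment model, untreated outcomes cancel because $m$ has mean zero given $U$. Under the outcome model they cancel because the difference removes $\mu(U)$ and $\E[m]=0$ removes the trend. What remains is the effect in period 2 on units first treated in that period, and $m$ is positive on those of them that it uses. So (\ref{eq:example}) is a convex combination of treatment effects under either model, even with $L=\infty$.

No two paths are declared comparable in this argument. A mixture of treated paths is matched with a signed mixture of control paths, and treatments received after period 2 determine the mixtures.

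\section{Identification Without Sufficiency: The General Case}

Some members of $\Q$ may be incompatible with $\pi$. Those that can occur form the set
\[
\Q_\pi=\{q\in\Q:\ \pi=\epsilon q+(1-\epsilon)q'\text{ for some }\epsilon\in(0,1],\ q'\in\conv\Q\}.
\]
If $\pi$ is in the relative interior of $\conv\Q$, then $\Q_\pi=\Q$. Let $\Wdr$ be the set of weights $\gamma_t(w)$, $w\in\mathcal W$, that satisfy
\begin{align}
&\text{Target:}&&\tfrac1T\textstyle\sum_{w,t}\pi(w)\gamma_t(w)e_t(w)=1,\label{eq:c1}\\
&\text{Within-unit balance:}&&\textstyle\sum_t\gamma_t(w)=0\quad\text{for all }w,\label{eq:c2}\\
&\text{Latent balance:}&&\textstyle\sum_wq(w)\gamma_t(w)=0\quad\text{for all }t\text{ and }q\in\Q_\pi,\label{eq:c3}\\
&\text{Non-negativity:}&&\gamma_t(w)e_t(w)\ge0\quad\text{for all }w,t.\label{eq:c4}
\end{align}
It is enough to impose (\ref{eq:c3}) on a basis of the span of $\Q_\pi$, so this is a finite linear program. The associated estimand is $\tau(\gamma)=\E[\frac1T\sum_t\gamma_t(W)Y_t]$.

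A \emph{structure} is a joint distribution of $U$, $W$ and the potential outcomes in which $W\sim\pi$, Assumptions \ref{as:lag} and \ref{as:unc} hold, and at least one of Assumptions \ref{as:out} and \ref{as:des} holds. A parameter is \emph{identified} if it is equal in any two structures that give the same distribution of $(W,Y_1,\dots,Y_T)$. For nonnegative weights $\omega$ on the exposed cells that sum to one, put $\tau_\omega=\sum_{w,t}\omega_t(w)\tau_t(w)$.

\begin{theorem}\label{th:main}
For every assignment model $\Q$ and every $L$:
\begin{enumerate}
\item[(a)] If $\gamma\in\Wdr$, then in every structure $\tau(\gamma)=\tau_\omega$, where $\omega_t(w)=\pi(w)\gamma_t(w)e_t(w)/T$.
\item[(b)] If $\tau_\omega$ is identified, then $\omega$ has this form for some $\gamma\in\Wdr$.
\item[(c)] If $\Wdr$ is empty, there are two structures with the same distribution of the data and the following properties. In the first, the outcome model holds and $Y_t(w)-Y_t(\zero)\ge1$ for every unit and every exposed cell. In the second, the assignment model holds and all these effects equal $-1$.
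\end{enumerate}
\end{theorem}

To recover the theorem of AI, take $L=0$ and let $\Q$ consist of the distributions that agree with $\pi$ conditionally on $S(W)$. The span of $\Q_\pi$ is then generated by the vectors $\pi(w)\one\{S(w)=s\}$, and (\ref{eq:c3}) becomes their within-period balance condition. Their result is part (a) for this $\Q$. Parts (b) and (c) show that nonlinear estimands cannot do better than the linear program.

\begin{remark}\label{rem:sign}
Solutions of (\ref{eq:c3}) need not lead to doubly robust weights. Let $L=0$. Given $U$, let the $W_t$ be independent with odds $G(k_tz)$, where the $k_t>0$ are distinct and
\[
G(z)=z^2(1+z^2)/(1+z)^2 .
\]
This function increases from $0$ to $\infty$ on $(0,\infty)$, so it defines an ordinary threshold-crossing model. Suppose $\Q_\pi=\Q$. Up to a common factor, the $2^T$ path probabilities are polynomials in $z$ of degree at most $4T$. Hence (\ref{eq:c3}) has nonzero solutions for $T\ge5$.

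Yet $\Wdr$ is empty for every $T$. Condition (\ref{eq:c3}) is an identity between rational functions,
\[
G(k_tz)\sum_{w:w_t=1}\gamma_t(w)\prod_{s\ne t}G(k_sz)^{w_s}=-\sum_{w:w_t=0}\gamma_t(w)\prod_{s\ne t}G(k_sz)^{w_s}.
\]
At $z=-1/k_t$ the first factor has a pole, while every $G(k_sz)$ with $s\ne t$ is finite and positive. The sum on the left must vanish there. By (\ref{eq:c4}), $\gamma_t(w)=0$ whenever $w_t=1$, which contradicts (\ref{eq:c1}).
\end{remark}

\section{Markov Assignment Models}

Fix an order $p\ge1$, and call $X_t=(W_{t-1},\dots,W_{t-p})$ the state. The distribution of $(W_1,\dots,W_p)$ given $U$ is unrestricted. For $t>p$,
\begin{equation}\label{eq:markov}
\pr(W_t=1\mid W_1,\dots,W_{t-1},U)=\frac{\exp\{\alpha(U,X_t)+\theta_t(X_t)\}}{1+\exp\{\alpha(U,X_t)+\theta_t(X_t)\}}.
\end{equation}
Each unit has $2^p$ fixed effects, one for each state, and the time effects may also vary with the state. I call the model \emph{scalar} if $\alpha(U,x)$ does not depend on $x$. Model (\ref{eq:ar1}) is the scalar model with $p=1$. The two-way logit example and the stationary Markov example of AI are both special cases of (\ref{eq:markov}).

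Write $z_x=\exp\alpha(U,x)$ and $k_{t,x}=\exp\theta_t(x)$, and let $K\ge1$ satisfy $1/K\le k_{t,x}\le K$ for all $t$ and $x$. Throughout this section $\pi$ has full support. In the first two subsections $\theta$ is given, and $\Q$ is the set of all distributions that (\ref{eq:markov}), or its scalar version where specified, allows.

If the numbers $\theta_t(x)$ are distinct, even the scalar model has no sufficient statistic that pools two paths. Pooled paths must have proportional probabilities as $q$ ranges over $\Q$, so they share their first $p$ entries. Their probabilities are then constant multiples of $z^{\sum_{t>p} w_t}/\prod_{t>p}(1+k_{t,x_t}z)$. The poles determine all the states, and the power of $z$ then determines $w_T$.

\subsection{Existence of weights}

For an integer $d\ge1$ define
\begin{equation}\label{eq:nJ}
n=\begin{cases}1&\text{if }d=1,\\ d\lceil K^2\log(4d)\rceil&\text{if }d\ge2,\end{cases}
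\qquad J=2^d(n-d+1)+1 .
\end{equation}

\begin{theorem}\label{th:markov}
In model (\ref{eq:markov}), $\Wdr$ is nonempty in each of the following cases.
\begin{enumerate}
\item[(a)] The order $p$ is arbitrary, $L<\infty$, and $T\ge p+(d+1)J+n$ with $d=p+L$.
\item[(b)] The order is $p=1$, $L\le\infty$ is arbitrary, and $T\ge7$.
\item[(c)] The model is scalar, $p$ and $L\le\infty$ are arbitrary, and $T\ge 3p+J+n$ with $d=p$.
\end{enumerate}
\end{theorem}

No genericity condition is imposed on $\theta$ or on the distribution of $U$. Part (b) does not involve $K$.

The construction has two steps. I select $J$ histories that differ in the date of one spell of treatment. Their probabilities would lie in a space of small dimension if each did not have poles of its own. The histories are chosen so that all these poles involve one fixed effect, that of the state $\one=(1,\dots,1)$. The first step cancels the poles by \emph{nonnegative} weights on the length of a final run of treatments. The second step takes a linear dependence among the $J$ resulting polynomials. Each history then carries weights of a single sign, which is what (\ref{eq:c4}) requires.

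For the example of Section \ref{sec:example} the number of periods can be determined exactly.

\begin{prop}\label{pr:four}
In model (\ref{eq:ar1}), $\Wdr$ is nonempty for $T\ge4$ and every $L$. It is empty for $T=3$ if $a_3\ne b_3$ and $\Q_\pi=\Q$.
\end{prop}

\subsection{Effects on the treated}

The averaging weights in Theorem \ref{th:markov} are dictated by the construction. In the scalar model with static effects, the researcher can choose the target. Write $W^t=(W_1,\dots,W_t)$.

\begin{prop}\label{pr:att}
Consider the scalar model with $L=0$. Let $h\in\{0,1\}^t$ have $h_t=1$ and $h_s=h_j=0$ for two distinct periods $s,j<t$ with $j>p$. If $T\ge t+2p-1$, then $\E[Y_t-Y_t(\zero)\mid W^t=h]=\tau(\gamma)$ in every structure, for some $\gamma\in\Wdr$.
\end{prop}

Averaging over $h$ identifies the period-$t$ effect on all treated units that have two such untreated periods. The bound $K$ plays no role.

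\subsection{Unknown time effects}\label{sec:unknown}

The weights above depend on $\theta$. In the scalar model they can be found from $\pi$ alone, whether or not $\theta$ is identified. Take $n$ and $J$ as in Theorem \ref{th:markov}(c), and set
\[
T_1=2p+J+n,\quad D=2^pT_1,\quad M=1+\lfloor (p-1)(K-1)/2\rfloor,\quad t_0=p+D(M+p).
\]
Let $T=t_0+T_1$, and split the path as $W=(W^-,W^+)$, where $W^-=W^{t_0}$. Look for a period $t>t_0$ and a function $m(W^+)$ such that
\begin{equation}\label{eq:free}
\begin{aligned}
&m=0\text{ if }W_s=1\text{ for some }t_0<s<t,\qquad mW_t\ge0,\\
&\E[mW_t\one\{W^-=\zero\}]=1,\\
&\E[m\one\{W^-=h\}]=0\text{ for every $h$ that begins and ends with $p$ zeros}.
\end{aligned}
\end{equation}
For each $t$ this is a linear program whose coefficients are observed probabilities.

\begin{theorem}\label{th:unknown}
Let $L\le\infty$ be arbitrary, and let $\pi$ be any distribution with full support.
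\begin{enumerate}
\item[(a)] Suppose that either the outcome model holds, or the scalar model holds for some $\theta$ with $|\theta_t(x)|\le\log K$. Then every solution of (\ref{eq:free}) satisfies
\[
\E[m\one\{W^-=\zero\}(Y_t-Y_1)]=\E[mW_t\one\{W^-=\zero\}\tau_t(W)],
\]
and the right side is a convex combination of treatment effects.
\item[(b)] If the scalar model holds for some such $\theta$, then (\ref{eq:free}) has a solution.
\end{enumerate}
\end{theorem}

If (\ref{eq:free}) has no solution, the assignment model is refuted. Under the outcome model one can then use ordinary difference-in-differences. The combined rule is a doubly robust estimand that involves no unknown parameter. For model (\ref{eq:ar1}), seven periods suffice for this purpose, as I show at the end of the proof.

\subsection{Discussion}\label{sec:disc}

Theorem \ref{th:main} is exact, but the results on (\ref{eq:markov}) leave three questions open. First, I do not know whether weights exist when $p\ge2$, $L=\infty$, and the fixed effects vary with the state. Second, when the fixed effects vary with the state, my results require $\theta$ to be known or identified from $\pi$. Third, apart from Proposition \ref{pr:four}, I do not claim that the numbers of periods are minimal. For higher orders they are large, and in an application one should solve (\ref{eq:c1})--(\ref{eq:c4}) directly for the available $T$.

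\section{Inference}

I describe inference for the example of Section \ref{sec:example}, using a random sample of $N$ units. Let $\vartheta$ collect the three values $a_4/a_2$, $b_3/a_2$ and $a_3/a_4$ that enter Table \ref{tab:m}. Let $\hat\vartheta$ be an estimator of them, and write $\hat m_i=m(W_i;\hat\vartheta)$. Put $\Delta_i=Y_{i2}-Y_{i1}$, and let $\bar\Delta$ be its average over units with $W_{i1}=W_{i2}=0$. Define
\[
\hat\tau=\frac{\sum_i\hat m_i(\Delta_i-\bar\Delta)}{\sum_i\hat m_iW_{i2}} .
\]
Subtracting $\bar\Delta$ removes the trend even when $\pi\notin\conv\Q$.

\begin{prop}\label{pr:inf}
Suppose that $\pi$ has full support, that outcomes have finite variances, and that
\[
\sqrt N(\hat\vartheta-\vartheta^\star)=N^{-1/2}\textstyle\sum_i\xi(W_i)+o_p(1)
\]
for a positive vector $\vartheta^\star$ and a mean-zero function $\xi$. Suppose also that either the outcome model holds, or (\ref{eq:ar1}) holds with $\vartheta=\vartheta^\star$. Let $m^\star=m(W;\vartheta^\star)$ and $\tau^\star=\E[m^\star W_2\tau_2(W)]/\E[m^\star W_2]$. Then $\sqrt N(\hat\tau-\tau^\star)$ is asymptotically normal with mean zero.
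\end{prop}

\section{Conclusion}

Doubly robust identification in panels does not depend on a sufficient statistic or on static effects. It depends on whether the conditional path probabilities admit a linear dependence with the right signs. That condition is necessary as well as sufficient. It holds for Markov logit assignment of every order with finite carryover, so state dependence, time effects and lagged treatment effects can be allowed together.

\section*{References}
\begingroup\small\parindent0pt\parskip3pt

Arkhangelsky, D. and G. W. Imbens (2022). Doubly robust identification for causal panel data models. \emph{Econometrics Journal} 25, 649--674. arXiv:1909.09412.

Arkhangelsky, D., G. W. Imbens, L. Lei and X. Luo (2024). Design-robust two-way-fixed-effects regression for panel data. \emph{Quantitative Economics} 15, 999--1034.

Bonhomme, S. (2012). Functional differencing. \emph{Econometrica} 80, 1337--1385.

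Dano, K. (2023). Transition probabilities and moment restrictions in dynamic fixed effects logit models. arXiv:2303.00083.

Dano, K., B. E. Honor\'e and M. Weidner (2025). Binary choice logit models with general fixed effects for panel and network data. arXiv:2508.11556.

Davezies, L., X. D'Haultf\oe uille and M. Mugnier (2023). Fixed-effects binary choice models with three or more periods. \emph{Quantitative Economics} 14, 1105--1132.

Dobronyi, C., J. Gu, K. Kim and T. M. Russell (2025). Identification of dynamic panel logit models with fixed effects. arXiv:2104.04590.

Honor\'e, B. E. and M. Weidner (2025). Moment conditions for dynamic panel logit models with fixed effects. \emph{Review of Economic Studies} 92, 3112--3137.

Huber, M. (2026). When do treatment changes identify causal effects? arXiv:2606.02234.

Kitazawa, Y. (2022). Transformations and moment conditions for dynamic fixed effects logit models. \emph{Journal of Econometrics} 229, 350--362.

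Miao, W., Z. Geng and E. J. Tchetgen Tchetgen (2018). Identifying causal effects with proxy variables of an unmeasured confounder. \emph{Biometrika} 105, 987--993.

Rockafellar, R. T. (1970). \emph{Convex Analysis}. Princeton University Press.

Sant'Anna, P. H. C. and J. Zhao (2020). Doubly robust difference-in-differences estimators. \emph{Journal of Econometrics} 219, 101--122.

Stiemke, E. (1915). \"Uber positive L\"osungen homogener linearer Gleichungen. \emph{Mathematische Annalen} 76, 340--342.

Sun, Y., H. Xie and Y. Zhang (2025). Difference-in-differences meets synthetic control: doubly robust identification and estimation. arXiv:2503.11375.

\endgroup

\appendix
\section{Appendix}

Two observations are used repeatedly.

\medskip\noindent\emph{Two-period contrasts.} Suppose $\sum_wq(w)m(w)=0$ for all $q\in\Q$. Suppose also that, for two periods $t\neq s$, we have $me_t\ge0$, $me_s\le0$ and $\E[me_t]>0$. Set $\gamma_t=m$, $\gamma_s=-m$, and $\gamma_r=0$ for all other $r$. A positive multiple of $\gamma$ belongs to $\Wdr$.

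\medskip\noindent\emph{Runs.} Fix a history in model (\ref{eq:markov}), and suppose that either it ends in $p$ ones or the model is scalar. As long as the unit continues to be treated, its odds in the next $n$ periods are $k_1z,\dots,k_nz$ for a single variable $z$ and constants $k_l$. Let $R\in\{0,\dots,n\}$ be the number of consecutive ones with which these $n$ periods begin. Then
\begin{equation}\label{eq:run}
\pr(R=r\mid\text{history},U)=\frac{k_1\cdots k_r\,\phi_r(z)}{\prod_{l=1}^n(1+k_lz)},
\qquad \phi_r(z)=z^r\prod_{l=r+2}^n(1+k_lz).
\end{equation}
The polynomial $\phi_r$ has degree at most $n$ and vanishes to order exactly $r$ at zero. So $\phi_0,\dots,\phi_n$ form a basis of the polynomials of degree at most $n$. Any such polynomial, divided by $\prod_l(1+k_lz)$, is therefore the conditional mean of a function of $R$. That function is nonnegative if the coordinates of the polynomial in this basis are nonnegative.

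\subsection{Propositions}

\textbf{Proof of Proposition \ref{pr:four}.}
For $T\ge4$, use the function in Table \ref{tab:m} in a two-period contrast with $t=2$ and $s=1$.

For $T=3$, fix the value of $W_1$ and apply (\ref{eq:c3}) to the members of $\Q$ that start from that value. This gives
\[
(c_0+c_1z)B_3+z(c_2+c_3z)A_3=0\quad\text{for all }z>0,
\]
where $c_0,\dots,c_3$ are positive multiples of the values of $\gamma_t$ on the four continuations. Because $a_3\ne b_3$, the quadratic $zA_3$ is coprime to $B_3$, so it divides $c_0+c_1z$. Hence all four coefficients vanish. Thus $\gamma=0$, contradicting (\ref{eq:c1}). \qed

\medskip\noindent\textbf{Proof of Proposition \ref{pr:att}.}
Obtain $h^0$ from $h$ by setting entry $t$ to zero. Obtain $h'$ from $h^0$ by setting entry $j$ to one. Write $\rho=\pr(W^t=h^0\mid U)$, so that $\pr(W^t=h\mid U)=kz\rho$ for a constant $k>0$. Let $C_1(z)$ be the product of the denominators in (\ref{eq:markov}) along a run of $p-1$ ones after $h^0$. Let $C_2(z)$ be the corresponding product for the next $p$ ones, and put $C=C_1C_2$. The degree of $C$ is $2p-1$.

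Append $p-1$ ones to $h^0$ and to $h'$. The extended histories differ only in entry $j\le t-1$. Their states therefore differ only in periods $j+1,\dots,j+p$, and they enter period $t+p$ in the same state. The ratio of their probabilities is a positive constant times $zA(z)/B(z)$, where $A$ and $B$ have degree $p$. The extension of $h^0$ has probability proportional to $\rho z^{p-1}/C_1$.

By (\ref{eq:run}), some function of the $p$ periods that follow the extension of $h'$ has conditional mean $B/C_2$. Multiply it by the indicator of that extension. After rescaling, we obtain a function $m'$ that is supported on $\{W^t=h'\}$ and satisfies
\[
\E[m'\mid U]=\rho\,z^pA(z)/C(z).
\]
Both $z^pA$ and $kzC$ have degree $2p$. Choose $\kappa$ so that $kzC-\kappa z^pA$ has degree at most $2p-1$. By (\ref{eq:run}) again, some function $m^0$ supported on $\{W^t=h^0\}$ has conditional mean $\rho(kzC-\kappa z^pA)/C$.

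Then $m=\one\{W^t=h\}-\kappa m'-m^0$ has mean zero given $U$. It vanishes when $W_s=1$, and $mW_t=\one\{W^t=h\}$. The two-period contrast and Theorem \ref{th:main}(a) give the result. \qed

\medskip\noindent\textbf{Proof of Proposition \ref{pr:inf}.}
The estimator is a smooth function of $\hat\vartheta$ and of the sample means of $\one\{W=w\}$ and $\Delta\one\{W=w\}$. Its denominators have positive limits. By the central limit theorem and the delta method, it is asymptotically normal around $\E[m^\star(\Delta-\delta)]/\E[m^\star W_2]$, where $\delta=\E[\Delta\mid W_1=W_2=0]$. Since $m^\star=0$ when $W_1=1$, the numerator equals
\[
\E[m^\star W_2\tau_2(W)]+\E[m^\star\{Y_2(\zero)-Y_1(\zero)-\delta\}].
\]
Under the outcome model the term in braces has mean zero given $W$. Under the assignment model $\E[m^\star\mid U]=0$, and Assumption \ref{as:unc} applies. In both cases the second expectation is zero. \qed

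\subsection{Lemmas}

Let $V$ be the linear span of $\Q_\pi$. Every element of $V$ is supported on $\mathcal W$.

\begin{lemma}\label{lem:face}
(i) Under Assumption \ref{as:des}, $\pi\in\conv\Q$ and $\pr(W=\cdot\mid U)\in\Q_\pi$ almost surely. (ii) If $\pi\in\conv\Q$, then $\pi=\sum_{j}\nu_jq_j$ for finitely many $q_j\in\Q_\pi$ that span $V$ and positive $\nu_j$ that sum to one.
\end{lemma}

\begin{proof}
(i) Let $Z=\pr(W=\cdot\mid U)$, and let $\Q'$ be the intersection of $\Q$ with the support of $Z$. Then $Z\in\Q'$ almost surely and $\E Z=\pi$. Suppose $\pi$ is not in the relative interior of $\conv\Q'$. By proper separation (Rockafellar 1970, Theorem 11.3), there is an affine function $f$ with $f(\pi)\le0$ and $f\ge0$ on $\Q'$ that does not vanish identically on $\Q'\cup\{\pi\}$. But $f(\pi)=\E f(Z)\ge0$. Hence $f(\pi)=0$ and $f(Z)=0$ almost surely, so $f$ vanishes on the support of $Z$. This is a contradiction. The segment from any $q\in\Q'$ to $\pi$ can therefore be prolonged inside $\conv\Q'$, which means that $q\in\Q_\pi$.

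(ii) Choose a basis of $V$ from $\Q_\pi$. For each basis element, write $\pi$ as a finite mixture of members of $\Q$ that gives this element positive mass. Average these mixtures. Every component with positive mass lies in $\Q_\pi$ by definition.
\end{proof}

\begin{lemma}\label{lem:run}
Let $d$ and $n$ be as in (\ref{eq:nJ}), and let $k_1,\dots,k_n,b_1,\dots,b_d\in[1/K,K]$. There are $\sigma_0,\dots,\sigma_n\ge0$, not all zero, such that $\sum_r\sigma_r\phi_r(z)$ is divisible by $\prod_{i=1}^d(1+b_iz)$.
\end{lemma}

\begin{proof}
If $d=1$, then $\phi_0=1$ and $\phi_1=z$, and we take $\sigma_0=1$ and $\sigma_1=b_1$. Suppose $d\ge2$. Put $u=1/z$, and define $\psi_s(u)=\prod_{l=n-s+1}^n(u+k_l)$ for $0\le s\le n-1$. Then
\[
u^n\sum_{r=0}^n\sigma_r\phi_r(1/u)=\sigma_n+u\sum_{r=0}^{n-1}\sigma_r\psi_{n-1-r}(u).
\]
It suffices to make the right side divisible by $\prod_i(u+b_i)$.

Let $x=1+u/K$. For $s\le n-2$,
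\[
Kx\,\psi_s=\psi_{s+1}+(K-k_{n-s})\psi_s .
\]
By induction, each of $1,x,\dots,x^{n-1}$ is a nonnegative combination of the $\psi_s$.

Let $x_i=1-b_i/K\in[0,1-K^{-2}]$ and $\ell=n/d$. Then $0\le x_i^\ell\le e^{-\ell/K^2}\le1/(4d)$. Define
\[
P(x)=\prod_{i=1}^d\frac{x^\ell-x_i^\ell}{1-x_i^\ell}=\sum_{j=0}^nP_jx^j .
\]
This polynomial is divisible by $\prod_i(x-x_i)=K^{-d}\prod_i(u+b_i)$, and $P(1)=1$. Its lower coefficients satisfy
\[
\sum_{j<n}|P_j|\le\frac{(1+1/(4d))^d-1}{(1-1/(4d))^d}\le\frac{e^{1/4}-1}{3/4}<1 .
\]
Hence $F(x)=(1-P(x))/(1-x)$ is a polynomial of degree $n-1$ whose coefficients $1-\sum_{j\le r}P_j$, $r\le n-1$, are positive. We can therefore write $F=\sum_{r<n}\sigma_r\psi_{n-1-r}$ with $\sigma_r\ge0$. Take $\sigma_n=K$. Since $u=-K(1-x)$, we get $\sigma_n+uF=KP$, as required.
\end{proof}

\begin{lemma}\label{lem:hist}
Let $d$, $n$ and $J$ be as in (\ref{eq:nJ}). In model (\ref{eq:markov}), let $h_1,\dots,h_J$ be distinct histories of a common length $t'\le T-n$, each ending in $p$ ones. Suppose that
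\begin{equation}\label{eq:form}
\pr(W^{t'}=h_j\mid U)=\rho(U)\,\frac{N_j(z)}{\prod_{i=1}^d(1+b_{ji}z_{\one})},\qquad b_{ji}\in[1/K,K],
\end{equation}
where the $N_j$ are polynomials in $z=(z_x)_x$ that are positive for positive arguments and lie in a common space of dimension at most $2^d$. Then there are nonzero functions $\sigma^j(R)\ge0$ and constants $c_j$, some positive and some negative, such that
\[
m=\textstyle\sum_jc_j\one\{W^{t'}=h_j\}\,\sigma^j(R)
\]
has mean zero under every $q\in\Q$. Here $R$ is the run length in the $n$ periods after $t'$.
\end{lemma}

\begin{proof}
All the histories end in the same state, so the constants $k_l$ in (\ref{eq:run}) do not depend on $j$. By Lemma \ref{lem:run}, there is a nonzero $\sigma^j(R)\ge0$ with conditional mean
\[
\frac{H_j(z_{\one})\prod_i(1+b_{ji}z_{\one})}{\prod_l(1+k_lz_{\one})}.
\]
The polynomial $H_j$ has degree at most $n-d$ and is positive on $(0,\infty)$. Therefore
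\[
\E[m\mid U]=\frac{\rho(U)}{\prod_l(1+k_lz_{\one})}\sum_jc_jN_j(z)H_j(z_{\one}).
\]
The $J$ polynomials $N_jH_j$ lie in a space of dimension at most $2^d(n-d+1)=J-1$. So the sum is identically zero for some $c\ne0$. Each $N_jH_j$ is positive for positive arguments, so $c$ has entries of both signs.
\end{proof}

\subsection{Theorems}

\textbf{Proof of Theorem \ref{th:main}.}
(a) By Assumption \ref{as:lag},
\[
\tau(\gamma)=\tau_\omega+\tfrac1T\textstyle\sum_t\E[\gamma_t(W)Y_t(\zero)].
\]
Under the assignment model, Lemma \ref{lem:face}(i) and (\ref{eq:c3}) give $\E[\gamma_t(W)\mid U]=0$. Each term of the sum then vanishes by Assumption \ref{as:unc}. Under the outcome model, Assumption \ref{as:unc} gives $\E[Y_t(\zero)\mid W]=\E[\mu(U)\mid W]+\lambda_t$. The first part is removed by (\ref{eq:c2}). The second is removed by (\ref{eq:c3}), because $\pi\in V$ by Lemma \ref{lem:face}(ii).

For (b) and (c), let $\mathcal N$ be the space of arrays
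\[
g_t(w)=a(w)+v_t(w)/\pi(w),\qquad w\in\mathcal W,
\]
with $a$ arbitrary and $v_t\in V$. The array $\pi(w)\gamma_t(w)$ is orthogonal to $\mathcal N$ exactly when $\gamma$ satisfies (\ref{eq:c2}) and (\ref{eq:c3}). Let $\mathcal N_0$ consist of the members of $\mathcal N$ that vanish on all unexposed cells, regarded as vectors indexed by the exposed cells. The orthogonal complement of an intersection of subspaces is the sum of their complements. Hence a vector on the exposed cells is orthogonal to $\mathcal N_0$ if and only if it extends to an array orthogonal to $\mathcal N$. In particular, nonnegative weights $\omega$ that sum to one have the form in (a) if and only if $\omega\perp\mathcal N_0$.

Each $g\in\mathcal N_0$ yields two structures with the same data. Take the mixture in Lemma \ref{lem:face}(ii), and write $v_t=\sum_j\nu_jf_{tj}q_j$. In one structure, $U=j$ with probability $\nu_j$, $W$ has distribution $q_U$ given $U$, and
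\[
Y_t(w)=f_{tU}-e_t(w).
\]
The assignment model holds, all effects in exposed cells equal $-1$, and $\E[Y_t(\zero)\mid W=w]=v_t(w)/\pi(w)$.

Define the other structure on the same probability space. Let $U'=W$ and
\[
Y'_t(w)=f_{tU}-g_t(W)+e_t(w)\eta_t,\qquad
\eta_t=\begin{cases}g_t(W)-1&\text{if }e_t(W)=1,\\ 1&\text{if }e_t(W)=0.\end{cases}
\]
Assumption \ref{as:lag} holds, and Assumption \ref{as:unc} is trivial because $W$ is a function of $U'$. The outcome model holds because $\E[Y'_t(\zero)\mid U']=-a(W)$. The effect in the exposed cell $(w,t)$ is $g_t(w)-1$. Finally, $Y'_t(W)=Y_t(W)$, since $g$ vanishes on unexposed cells.

(b) The values of $\tau_\omega$ in the two structures differ by $\sum_{w,t}\omega_t(w)g_t(w)$. If $\tau_\omega$ is identified, this is zero for every $g\in\mathcal N_0$, so $\omega\perp\mathcal N_0$.

(c) Stiemke's alternative states that a subspace of $\mathbb R^r$ contains a strictly positive vector unless its orthogonal complement contains a nonzero nonnegative vector. If $\Wdr$ is empty, the complement of $\mathcal N_0$ contains no such vector. Hence some $g\in\mathcal N_0$ is positive on all exposed cells, and we may scale it so that $g\ge2$ there. Then $\eta_t\ge1$, and the two structures have the stated properties. \qed

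\medskip\noindent\textbf{Proof of Theorem \ref{th:markov}.}
(a) Start with $p$ ones, followed by $J$ blocks of length $d+1=L+1+p$. Call a block \emph{on} if it consists of ones, and \emph{off} if it consists of $L+1$ zeros followed by $p$ ones. In both cases the block is entered and left in state $\one$. Let $h_j$ be the history in which block $j$ is on and all other blocks are off.

Let $s_j$ be the first period of block $j$, and let $x_0=\one,x_1,\dots,x_d$ be the successive states in an off block. These states do not depend on $j$. By (\ref{eq:markov}), the probability that block $j$ is on, divided by the probability that it is off, equals
\[
\kappa_j\,\chi(z)\prod_{r=1}^d\frac{1+k_{s_j+r,x_r}z_{x_r}}{1+k_{s_j+r,\one}z_{\one}} .
\]
Here $\kappa_j>0$ is a constant, and $\chi$ is a monomial with integer exponents that does not depend on $j$. The denominators for period $s_j$ have cancelled. The product of the numerators lies in the span of the $2^d$ monomials $\prod_{r\in I}z_{x_r}$, $I\subseteq\{1,\dots,d\}$. So (\ref{eq:form}) holds, with $\rho$ equal to $\chi$ times the probability of the history in which every block is off.

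Take $m$ from Lemma \ref{lem:hist}, and choose $j$ and $i$ with $c_j>0>c_i$. Let $t=s_j+L$ and $s=s_i+L$. Among the $J$ histories, only $h_j$ is exposed in period $t$, and only $h_i$ is exposed in period $s$. Therefore $me_t\ge0$ and $me_s\le0$. Also $\E[me_t]>0$, because $\pi$ has full support. The two-period contrast gives an element of $\Wdr$.

(b) and (c). Let $d=p$. The history $h_j$ has length $3p+J$. In its first $2p+J$ periods it has a single one, in period $p+j$. Its last $p$ entries are ones. Compare it with the history obtained by changing entry $p+j$ to zero, which does not depend on $j$. The ratio of their probabilities is
\[
k_{p+j,\zero}\,z_{\zero}\prod_{r=1}^p\frac{1+k_{p+j+r,\zero}z_{\zero}}{1+k_{p+j+r,x_r}z_{x_r}},
\]
where $x_r$ is the state whose only one is at lag $r$. If $p=1$, then $x_1=\one$. If the model is scalar, then $z_{x_r}=z_{\one}$. In both cases (\ref{eq:form}) holds, with numerators in a space of dimension $p+1\le2^p$.

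Take $m$ from Lemma \ref{lem:hist}. Let $j$ be the smallest index with $c_j\ne0$, and change the sign of $m$ if necessary so that $c_j>0$. Put $t=p+j$. Every path with $m\ne0$ is untreated before period $t$, and it is treated in period $t$ only if it extends $h_j$. For every $L$ we therefore have $me_t\ge0$, $me_1=0$ and $\E[me_t]>0$. Use the two-period contrast with $s=1$. When $p=1$ we have $n=1$ and $J=3$, so $3p+J+n=7$. \qed

\medskip\noindent\textbf{Proof of Theorem \ref{th:unknown}.}
(b) Apply the construction in the proof of Theorem \ref{th:markov}(c) to periods $t_0-p+1,\dots,T$. It gives a period $t$ and a function $m(W^+)$ that satisfy the first line of (\ref{eq:free}). This function has mean zero given $U$ and $X_{t_0+1}=\zero$. The third line follows from the Markov property, and the second by rescaling.

(a) Write $\tilde m=m\one\{W^-=\zero\}$. Paths with $\tilde m\ne0$ are untreated before period $t$. So it suffices to prove
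\begin{equation}\label{eq:goal}
\E[\tilde m\{Y_t(\zero)-Y_1(\zero)\}]=0 .
\end{equation}
Under the outcome model, the left side is $(\lambda_t-\lambda_1)\E[\tilde m]$. This is zero by (\ref{eq:free}) with $h=\zero$.

Suppose now that the scalar model holds. Let $f(z)$ be the mean of $m$ given $U$ and $X_{t_0+1}=\zero$, and let $\rho=\pr(W^-=\zero\mid U)$. Then $\E[\tilde m\mid U]=\rho f(z)$. By Assumption \ref{as:unc}, (\ref{eq:goal}) follows once we show that $\rho f(z)=0$ almost surely. We may assume that $f$ is not identically zero.

There are at most $D$ pairs of a period after $t_0$ and a state. Hence $f$ is a polynomial of degree at most $D$ divided by a polynomial that is positive on $(0,\infty)$. Let $\zeta_1,\dots,\zeta_r$, with $r\le D$, be the positive zeros of $f$ of odd multiplicity.

Divide periods $p+1,\dots,t_0$ into $D$ blocks of length $M+p$. Call a block on if it consists of $M$ ones followed by $p$ zeros, and off if it consists of zeros. Starting from state $\zero$, the ratio of the two probabilities for block $i$ has the form
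\[
G_i(z)=\kappa_i\,z^M\prod_{l=1}^{M+p-1}\frac{1+a_{il}z}{1+b_{il}z},\qquad \kappa_i>0,\quad a_{il},b_{il}\in[1/K,K].
\]
For $a,b\in[1/K,K]$ and $z>0$, elementary maximization gives
\[
\Bigl|\frac{az}{1+az}-\frac{bz}{1+bz}\Bigr|\le\frac{K-1}{K+1}.
\]
Since $2M>(p-1)(K-1)$, it follows that
\[
\frac{d\log G_i}{d\log z}\ge M-(M+p-1)\frac{K-1}{K+1}>0 .
\]
So each $G_i$ is strictly increasing.

The history that starts with $p$ zeros, in which the blocks in $I$ are on and the others are off, has conditional probability $\rho\prod_{i\in I}G_i(z)$. Thus (\ref{eq:free}) gives $\E[\rho f(z)\prod_{i\in I}G_i(z)]=0$ for every $I\subseteq\{1,\dots,D\}$. Taking linear combinations,
\[
\E[\rho f(z)g(z)]=0,\qquad g(z)=\prod_{i=1}^r\{G_i(z)-G_i(\zeta_i)\}.
\]
The function $g$ changes sign exactly where $f$ does, and it has no other zeros. Hence $fg$ has constant weak sign on $(0,\infty)$ and vanishes only at zeros of $f$. Therefore $\rho f(z)=0$ almost surely.

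Finally, consider model (\ref{eq:ar1}) with $T=7$, $t_0=4$ and $t=5$. Restrict $m(W_5,W_6,W_7)$ to be constant on each of the four events in Table \ref{tab:m} and zero elsewhere. The table, shifted by three periods, shows that (\ref{eq:free}) has such a solution under the model. For any such $m$, the function $f$ equals $z/(A_5A_6B_6A_7)$ times a polynomial of degree at most two, so $r\le2$. The history $(0,w_2,w_3,0)$ has conditional probability equal to a positive constant times
\[
\rho\,(zA_3/B_3)^{w_2}(zA_4/B_4)^{w_3}.
\]
Both ratios are strictly increasing in $z$. The preceding argument applies with these two ratios in place of the $G_i$. \qed

\end{document}
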